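\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CM}{\operatorname{CM}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\Pol}{\operatorname{P}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sq}[1]{\langle #1\rangle}

\title{\textbf{Tiling polynomials for general circular minors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon and Wilson wrote each contiguous minor of a matrix as a generating function of domino tilings weighted by central minors. Lai proved their conjecture that this remains possible when only one index set is contiguous, and asked about general circular minors. We show that every circular minor of an $n\times n$ matrix is the tiling polynomial of a dented trapezoid, up to a power of $\pm\det M$. We then characterize, by a condition on the gaps of the index sets, the minors that are exactly tiling polynomials of regions in the strip $0\le y\le n$. In particular, the power of the determinant cannot always be dropped, even for non-interlaced $2\times2$ minors. Finally, we express every minor by pairs of tilings. For non-interlaced minors this formula uses small central minors only.
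\end{abstract}

\section{Introduction}

An electrical network drawn in a disk, with $n$ nodes on the boundary circle, is observed from outside through its response matrix. Colin de Verdi\`ere \cite{CdV} and Curtis, Ingerman and Morrow \cite{CIM} described these matrices by sign conditions on minors. In particular, a network is well-connected exactly when the non-interlaced circular minors of its response matrix are positive. Kenyon and Wilson \cite{KW} reduced this test to $\binom n2$ inequalities, and in doing so found a link with domino tilings. We recall their setting, following the notation of \cite{Lai}.

Let $M=(m_{i,j})$ be an $n\times n$ matrix, $n\ge2$, whose indices are read modulo $n$ and placed counter-clockwise on a circle. Unless stated otherwise, its entries are independent indeterminates. For sequences $A=(a_1,\dots,a_k)$ and $B=(b_1,\dots,b_k)$, each without repetitions, put $\det M_A^B=\det(m_{a_i,b_j})$. This minor is \emph{circular} if $a_1,\dots,a_k$ and $b_k,\dots,b_1$ both run counter-clockwise. It is \emph{non-interlaced} if $a_1,\dots,a_k,b_k,\dots,b_1$ are distinct and run counter-clockwise. A circular minor is \emph{contiguous} if both index sets are arcs, and \emph{semicontiguous} if at least one is.

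Set $c=\lfloor (n-1)/2\rfloor$. For $x\in\mathbb Z$ and $0\le y\le n$, the \emph{central minor} $v_{x,y}=\CM_{x,y}(M)$ has rows $a,\dots,a+y-1$ and columns $b+y-1,\dots,b$, where
\[
a=\lfloor (x-y)/2\rfloor,\qquad b=\lceil (x-y)/2\rceil+c .
\]
Thus $v_{x,0}=1$. A central minor is \emph{small} if $y<n/2$, or if $y=n/2$ and $x+y$ is odd.

A \emph{region} is a finite connected union of unit squares. When working with $M$ we require regions to lie in the strip $0\le y\le n$, whose lattice points carry the central minors. The regions in the theorems of \cite{KW,Lai} all do so. A domino whose long sides have midpoints $p$ and $q$ has weight $1/(v_pv_q)$. The weight $\wt(\tau)$ of a tiling $\tau$ is the product of the weights of its dominoes, and $\W(R)$ is the total weight of the tilings of $R$. A lattice point is \emph{counted} in $R$ if it is the midpoint of a long side of some domino contained in $R$. These are the lattice points of $R$ other than its $90^\circ$ corners. The \emph{covering monomial} $\F(R)$ is the product of $v_p$ over the counted points, and
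\[
\Pol(R)=\F(R)\W(R)
\]
is the \emph{tiling polynomial} of $R$. As in \cite{Lai}, we also allow a formal empty region located at a lattice point $p$, with $\Pol=\F=v_p$.

Kenyon and Wilson expressed contiguous minors by tiling polynomials of truncated Aztec diamonds, and conjectured that semicontiguous minors are tiling polynomials too. Lai \cite{Lai} proved the conjecture and closed his paper with the following problem.

\begin{ques}[{\cite[Section 5]{Lai}}]\label{ques}
Is every circular minor a tiling polynomial, even if neither index set is contiguous?
\end{ques}

The answer depends on one normalization, and we treat both readings. If a power of $\pm\det M$ is allowed as a factor, the answer is yes (Theorem \ref{thm:all}). Such a factor is already present for Aztec diamonds cut by the line $y=n$ (Remark \ref{rmk:top}). If no factor is allowed, the answer is no, and we determine exactly which minors are tiling polynomials (Theorem \ref{thm:exact}). They include all semicontiguous minors and many minors with gaps in both index sets. We also solve the version relevant to networks, in which only small central minors may be used (Theorem \ref{thm:small}). Where one tiling does not suffice, two always do (Theorem \ref{thm:double}).

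Several ingredients come from earlier work. The tiling formula for contiguous minors is a case of the solution of the octahedron recurrence by matchings \cite{Speyer}. Our path model is a form of the network solution of Di Francesco and Kedem \cite{DFK,DF}, and Kenyon and Pemantle \cite{KP} expressed matrix entries by tilings of half Aztec diamonds. The pairs of tilings in Theorem \ref{thm:double} are double-dimer configurations with a tripartite pairing, for which determinant formulas go back to Kenyon and Wilson \cite{KW2}. See \cite{RS,EMW} for related expansions. Our obstruction was suggested by the weak separation of Leclerc and Zelevinsky \cite{LZ}. Positivity of Laurent expansions is a general property of cluster algebras \cite{LS}, and is not the issue here. For recent work from that viewpoint, see \cite{BGK} on central minors and \cite{Nguyen} on initial minors.

Section 2 describes the regions and states the theorems. Section 3 develops the tools, Section 4 contains the proofs, and Section 5 lists what remains open.

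\section{The main results}

We first unroll the circle. Let $X=(X(s,t))$ be a matrix with rows indexed by the odd integers $s$ and columns indexed by the even integers $t$. For a finite set $S\subset\mathbb Z$, let $S_o$ and $S_e$ be its odd and even parts. Call $S$ \emph{balanced} if $|S_o|=|S_e|=k\ge1$. In that case $\Delta(S)$ denotes the minor of $X$ with rows $S_o$ in increasing order and columns $S_e$ in decreasing order. The \emph{height} of $S$ is
\[
h(S)=\tfrac12\bigl(1+\max\{|s-t|:s\in S_o,\ t\in S_e\}\bigr).
\]
We use two choices of $X$. In the \emph{generic case} its entries are independent indeterminates. In the \emph{periodic case}, $X(2i+1,2j)=m_{i,j+c}$.

A \emph{lift} of $D=\pm\det M_A^B$ is a balanced set $S$ such that $\Delta(S)=D$ in the periodic case. To obtain one, choose integers $\tilde a_i\equiv a_i$ and $\tilde b_j\equiv b_j\pmod n$, and let $S$ consist of the numbers $2\tilde a_i+1$ and $2(\tilde b_j-c)$. The order of the chosen integers determines the sign, which is $+$ if the $\tilde a_i$ increase and the $\tilde b_j$ decrease. A non-interlaced minor has a \emph{standard lift}, given by
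\[
\tilde a_1<\dots<\tilde a_k<\tilde b_k<\dots<\tilde b_1<\tilde a_1+n .
\]
It is unique up to translation by multiples of $2n$.

Write $[a,b]$ for the set of integers from $a$ to $b$. We give the lattice point $(x,y)$, $y\ge0$, the \emph{label} $[x-y,x+y-1]$. In the periodic case $v_{x,y}=\Delta([x-y,x+y-1])$, with $\Delta(\emptyset)=1$. In the generic case we take this as the definition of $v_{x,y}$ on the whole upper half-plane. We identify points of positive height with their labels and write $v[a,b]=\Delta([a,b])$.

The unit square with lower left corner $(x,y)$ is denoted by $\sq{x-y,x+y}$. The square $\sq{a,b}$ is \emph{black} if $a$ is odd and \emph{white} if $a$ is even. Its left, right, upper and lower neighbors are
\[
\sq{a-1,b-1},\quad \sq{a+1,b+1},\quad \sq{a-1,b+1},\quad \sq{a+1,b-1}.
\]
We identify an integer $u$ with the square $\sq{u,u}$ of the bottom row. The \emph{triangle} $\T[L,L']$ is the union of the squares $\sq{a,b}$ with $L\le a\le b\le L'$. Its part below the line $y=n$ is the trapezoid $\T^n[L,L']$.

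Every circular minor has a lift in which all odd elements precede all even elements, since we may add any large multiple of $2n$ to $S_e$.

\begin{thm}\label{thm:all}
Let $\det M_A^B$ be any circular minor. Choose a lift $S$ with $\max S_o<\min S_e$ and $L'-L+1\ge 2n$, where $L=\min S$ and $L'=\max S$. Then
\[
\Pol\bigl(\T^n[L,L']\setminus S\bigr)=\delta^{m}\det M_A^B,
\]
where $\delta=\CM_{n,n}(M)=\pm\det M$ and $m=(L'-L+1)/2-n$.
\end{thm}

\begin{rmk}\label{rmk:top}
Dividing by $\delta^m$ amounts to omitting from the covering monomial every second interior lattice point of the top side of the trapezoid. With this convention, or for matrices with $\delta=1$, every circular minor is a tiling polynomial. The same convention is needed for the truncated Aztec diamonds in \cite[Theorem 1.1]{Lai}. For example, a principal $4\times4$ minor of a $5\times5$ matrix corresponds to a diamond of order $2$, centered at height $4$ and cut by the line $y=5$. With $\F$ as defined above, its tiling polynomial has degree $9$ rather than $4$.
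\end{rmk}

We turn to exact identities. A \emph{block} is a set of the form $\{u,u+2,\dots,u+2\ell-2\}$. A \emph{gap} of $S_o$ is an odd integer $g\notin S$ with $\min S_o<g<\max S_o$. The gap is \emph{inner} if
\[
\min S_e-1\le g\le\max S_e+1 .
\]
Gaps and inner gaps of $S_e$ are defined by exchanging the two parities. We call a balanced set $S$ \emph{tame} if at least one of $S_o$ and $S_e$ has no inner gap. For example, $\{1,5,7\}\cup\{6,10,14\}$ is tame, and $\{1,5\}\cup\{4,8\}$ is not.

We attach a region $\Q(S)$ to each tame set. There are three types.

\begin{enumerate}
\item[\emph{Type 0.}] $S$ is an interval. Then $\Q(S)$ is the formal empty region at the point labeled $S$.

\item[\emph{Type 1.}] $S$ is not an interval, and the last maximal block $\{s,s+2,\dots,s+2\ell-2\}$ of $S_o$ satisfies $s<\min S_e$. Then $\Q(S)$ is obtained from $\T[\min S_o,\max S_e]$ by removing the squares of $S_e$, the squares of $S_o$ to the left of $s$, and the diagonal chain of squares $\sq{s,s+2j}$, $0\le j<\ell$.

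\item[\emph{Type 2.}] $S_e$ is a block, $\min S_o<\min S_e$, and $\max S_e<\max S_o$. Then
\[
\Q(S)=\bigl(\T[\min S_o,\max S_e]\cup\T[\min S_e,\max S_o]\bigr)\setminus S_o .
\]
\end{enumerate}

Every tame set is carried to one of these types by an isometry $u\mapsto\pm u+d$ of $\mathbb Z$. Indeed, after a translation we may assume that $S_o$ has no inner gap. It cannot have gaps on both sides of $S_e$, since it would then contain at least $k+1$ elements. If it has gaps, a reflection puts them all on the left, and we get Type 1. If it has none, we get Type 0 or 1 after a possible reflection, or Type 2 after a translation by $1$.

Isometries of $\mathbb Z$ act on labels, and hence on the lattice by horizontal translations and reflections. We use this action to carry the region back to $S$. The region $\Q(S)$ lies in the strip $0\le y\le h(S)$.

\begin{thm}\label{thm:exact}
Let $D=\pm\det M_A^B$ and $1\le H\le n$. Then $D=\Pol(R)$ for some region $R$ in the strip $0\le y\le H$ if and only if $D$ has a tame lift $S$ with $h(S)\le H$. In that case one may take $R=\Q(S)$.
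\end{thm}

\begin{cor}\label{cor}
\textup{(a)} Every semicontiguous minor is exactly the tiling polynomial of a region in the strip $0\le y\le n$.

\textup{(b)} For $n\ge6$, the non-interlaced minor with rows $1,3$ and columns $c+4,c+2$ is not $\pm\Pol(R)$ for any region $R$ in that strip.
\end{cor}

Part (a) recovers Lai's theorem, without the convention of Remark \ref{rmk:top}.

Call a region \emph{small} if all its counted points carry small central minors. The \emph{transpose} of a non-interlaced minor is the non-interlaced minor with rows $b_k,\dots,b_1$ and columns $a_k,\dots,a_1$.

\begin{thm}\label{thm:small}
A non-interlaced minor of $M$ is the tiling polynomial of a small region if and only if its standard lift is tame. If $M$ is instead a generic symmetric matrix, this holds if and only if the standard lift of the minor or of its transpose is tame.
\end{thm}

No diagonal entry of $M$ occurs in these identities. The entries above the diagonal of the response matrices of well-connected networks fill an open set. So the second statement also decides which identities hold for all such networks.

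Our last theorem applies to all balanced sets. Let $S=\{u_1<\dots<u_{2k}\}\subseteq[L,L']$, with $L$ odd and $L'$ even, and put
\[
\T_+=\T[L,L'],\qquad \T_-=\T[L-1,L'+1].
\]
Let $S_+$ consist of the odd numbers among $u_1,\dots,u_k$ and the even numbers among $u_{k+1},\dots,u_{2k}$, and let $S_-=S\setminus S_+$. View tilings as matchings of adjacent squares. A pair $(\tau_+,\tau_-)$ of tilings of $\T_+\setminus S_+$ and $\T_-\setminus S_-$ is \emph{admissible} if no path of $\tau_+\cup\tau_-$ joins two squares of $S$.

\begin{thm}\label{thm:double}
In the generic case, every balanced set $S$ satisfies
\[
\Delta(S)=\sum_{(\tau_+,\tau_-)\ \mathrm{admissible}}\F(\T_+)\wt(\tau_+)\,\F(\T_-)\wt(\tau_-).
\]
Each summand is a Laurent monomial in the $v_p$ with $p\subseteq[\min S_o,\max S_e]$ or $p\subseteq[\min S_e,\max S_o]$. Hence the formula specializes to $M$ whenever $h(S)\le n$. For the standard lift of a non-interlaced minor, it involves only small central minors.
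\end{thm}

Up to sign, every minor of $M$ has a lift in $[1,2n]$, so the theorem covers all of them.

\section{Condensation and nonintersecting paths}

We start with two classical identities (see \cite[Section 3]{Lai}). Hats denote deleted rows, written as subscripts, and deleted columns, written as superscripts.

\begin{lem}[Dodgson condensation and the jaw move]\label{lem:cond}
For a square matrix $N$, rows $i<i'$ and columns $j<j'$,
\[
\det N\,\det N_{\widehat{i,i'}}^{\widehat{j,j'}}
=\det N_{\widehat i}^{\widehat j}\,\det N_{\widehat{i'}}^{\widehat{j'}}
-\det N_{\widehat i}^{\widehat{j'}}\,\det N_{\widehat{i'}}^{\widehat j}.
\]
For an $r\times(r+1)$ matrix $N$, a row $g$ and columns $d<e<f$,
\[
\det N^{\widehat e}\,\det N_{\widehat g}^{\widehat{d,f}}
=\det N^{\widehat d}\,\det N_{\widehat g}^{\widehat{e,f}}
+\det N^{\widehat f}\,\det N_{\widehat g}^{\widehat{d,e}}.
\]
\end{lem}

For a black square $\beta=\sq{a,b}$ and an even integer $t$, let $\alpha_\beta(t)$ be the minor of $X$ with rows $a,a+2,\dots,b$ and columns $t,b-1,b-3,\dots,a+1$, in these orders. Then
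\begin{equation}\label{eq:alpha}
\alpha_{\sq{s,s}}(t)=X(s,t),\qquad
\alpha_{\sq{a,b}}(t)=0\ \text{ for } a<t<b,\qquad
\alpha_{\sq{a,b}}(b+1)=v[a,b+1].
\end{equation}
In the periodic case $\alpha_\beta=0$ for the squares above the line $y=n$, because two rows coincide. We write $\omega(w,\beta)$ for the weight of the domino formed by adjacent squares $w$ and $\beta$.

\begin{lem}\label{lem:local}
Let $w$ be a white square with left, right, upper and lower neighbors $l,r,u,d$. In the periodic case assume that $w$ lies in the strip. Then
\[
\omega(w,l)\alpha_l=\omega(w,r)\alpha_r+\omega(w,u)\alpha_u+\omega(w,d)\alpha_d,
\]
where the last term is omitted if $w$ is in the bottom row.
\end{lem}

\begin{proof}
Let $w=\sq{a,b}$. Its corners carry
\[
v_{SW}=v[a,b-1],\quad v_{SE}=v[a+1,b],\quad v_{NW}=v[a-1,b],\quad v_{NE}=v[a,b+1].
\]
Let $\gamma(t)$ be the minor with rows $a+1,a+3,\dots,b+1$ and columns $t,b-2,b-4,\dots,a$. Apply Dodgson condensation to the matrix defining $\alpha_u(t)$, using its first and last rows and its first two columns. This gives
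\[
\alpha_u v_{SW}=\alpha_l v_{NE}-\gamma\, v_{NW}.
\]
Apply the jaw move to the matrix with rows $a+1,\dots,b+1$ and columns $t,b,b-2,\dots,a$, using its last row and its first, second and last columns. This gives
\[
\gamma\, v_{SE}=\alpha_d v_{NE}+\alpha_r v_{SW}.
\]
If $a=b$, the second identity is replaced by $\gamma=\alpha_r$. Eliminating $\gamma$, we obtain
\[
\frac{\alpha_l}{v_{SW}v_{NW}}=\frac{\alpha_r}{v_{SE}v_{NE}}+\frac{\alpha_u}{v_{NW}v_{NE}}+\frac{\alpha_d}{v_{SW}v_{SE}}.\qedhere
\]
\end{proof}

Now let $L<L'$, with $L$ odd and $L'$ even. Let $\T=\T[L,L']$ in the generic case, and $\T=\T^n[L,L']$ in the periodic case. The region $\T$ is tiled by \emph{bricks}, that is, by horizontal dominoes whose left square is black.

Form a directed graph on the squares of $\T$. Each black square $\beta$ has an arc to its right neighbor $w$, of weight $1/\omega(w,\beta)$. Each white square $w$ has arcs to its right, upper and lower neighbors $\beta$, of weight $\omega(w,\beta)$. The graph is acyclic, since no arc goes to the left and every arc leaving a black square goes to the right. Let $G(\beta,t)$ be the total weight of the paths from $\beta$ to the white bottom square $t$.

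Let $E$ be a set of squares of $\T$. Superimpose a tiling of $\T\setminus E$ on the brick tiling and discard the doubled bricks. What remains is a family of vertex-disjoint directed paths from the black squares of $E$ to the white squares of $E$. No cycles occur, because the graph is acyclic. This correspondence is a bijection. In particular, the brick tiling is the only tiling of $\T$, and
\begin{equation}\label{eq:paths}
\frac{\W(\T\setminus E)}{\W(\T)}=\text{the total weight of these families}.
\end{equation}
We evaluate the right side by the Lindstr\"om--Gessel--Viennot lemma \cite{Lind,GV}. In an acyclic graph, the determinant of path sums from $k$ sources to $k$ sinks is the total weight of the vertex-disjoint families, each taken with the sign of its permutation.

\begin{lem}\label{lem:paths}
\textup{(a)} $1/\W(\T)$ is the product of $v_p$ over the labels $p\subseteq[L,L']$. In the periodic case one takes only points of height at most $n$, and omits those of height $n$ whose label begins with an even integer.

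\textup{(b)} For a black square $\beta=\sq{a,b}$ of $\T$ and an even $t\in[L,L']$, we have $G(\beta,t)=\alpha_\beta(t)$ if $a<t$, and $G(\beta,t)=0$ otherwise.

\textup{(c)} Let $\Gamma$ be the skew-symmetric matrix whose only nonzero entries above the diagonal are $\Gamma_{s,t}=X(s,t)$, for $s$ odd, $t$ even and $s<t$. Then every set $E\subseteq[L,L']$ of even size satisfies $\W(\T\setminus E)/\W(\T)=\Pf\Gamma_E$.
\end{lem}

\begin{proof}
(a) The brick with black square $\sq{a,b}$ has weight $1/(v[a+1,b]\,v[a,b+1])$. So a label beginning with an odd integer comes from the brick below the point, and a label beginning with an even integer comes from the brick above it. The claim follows.

(b) Fix $t$, and let $g(\beta)$ be the claimed value, defined for all black squares of the upper half-plane. By acyclicity, $G(\cdot,t)$ is the only solution of the following system, in which $w$ runs over the white squares of $\T$ and terms outside $\T$ are dropped:
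\[
\omega(w,l)g(l)=\mathbf 1_{w=t}+\omega(w,r)g(r)+\omega(w,u)g(u)+\omega(w,d)g(d).
\]
A neighbor of $w$ in the upper half-plane but outside $\T$ has the form $\sq{a',L'+1}$ or, in the periodic case, lies above $y=n$. In either case $g$ vanishes there, so dropping it changes nothing.

Let $w=\sq{a,b}$. If $a<t$, the equation is Lemma \ref{lem:local}. If $a>t$, all terms vanish. If $a=t$, then $g(r)=g(u)=g(d)=0$ by the definition of $g$ and \eqref{eq:alpha}. Moreover, $g(l)=0$ if $b>t$, while $g(l)=X(t-1,t)=1/\omega(w,l)$ if $b=t$. So the equation holds in all cases.

(c) Both sides vanish unless $E$ has equally many odd and even elements. If it does, (b) shows that $\Pf\Gamma_E$ is, up to a sign depending only on $E$, the determinant of $(G(s,t))_{s\in E_o,\,t\in E_e}$. In the Pfaffian, a matching of $E$ has sign $(-1)^{\text{number of crossings}}$. By the Lindstr\"om--Gessel--Viennot lemma only vertex-disjoint families contribute, and by planarity these induce noncrossing matchings. Now use \eqref{eq:paths}.
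\end{proof}

The next lemma holds for all regions. It will let us pass from the periodic case to the generic one.

\begin{lem}\label{lem:poly}
In the generic case, let $R$ be a region in the upper half-plane. Each term of $\Pol(R)$ contains each $v_p$ with exponent $-1$, $0$ or $1$. Moreover, $\Pol(R)$ is a polynomial in the entries of $X$, homogeneous in each row and in each column.
\end{lem}

\begin{proof}
This is clear for formal empty regions. Otherwise, the exponent at a counted point $p$ is $1$ minus the number of dominoes having $p$ as the midpoint of a long side. This number is at most $2$, with equality exactly when two parallel dominoes fill the $2\times2$ square centered at $p$.

Let $p=(x,y)$ with $y\ge1$. Rotating these two dominoes pairs up the terms in which $v_p$ has exponent $-1$. The sum of such a pair is a Laurent monomial in the other $v_q$, multiplied by
\[
\frac{v_{x-1,y}v_{x+1,y}+v_{x,y-1}v_{x,y+1}}{v_{x,y}} .
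\]
This quotient is a minor of $X$, by Dodgson condensation on the extreme rows and columns of the matrix defining $v_{x,y+1}$. The $v_p$ of positive height are pairwise non-proportional irreducible polynomials. Thus none of them divides the denominator of $\Pol(R)$, and $\Pol(R)$ is a polynomial.

Finally, the label of a domino's two midpoints together cover each integer as often as the intervals $[a,b]$ and $[a',b']$ do, where $\sq{a,b}$ and $\sq{a',b'}$ are its squares. Hence all tilings of $R$ have the same degree in each row and column.
\end{proof}

We need two further observations. First, $\Delta(S)$ is unchanged when the submatrix is transposed, or when its rows and columns are both reversed. So identities in the generic case are preserved by the isometries of $\mathbb Z$.

Second, for $X(s,t)=e^{-st}$ every $\Delta(S)$ is a positive generalized Vandermonde determinant, so every $\Pol(R)$ is nonnegative. Therefore, in the generic case,
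\begin{equation}\label{eq:sign}
\Pol(R)=\pm\Delta(S)\quad\Longrightarrow\quad\Pol(R)=\Delta(S).
\end{equation}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Work in the periodic case, with $\T=\T^n[L,L']$ and $R=\T\setminus S$. All odd elements of $S$ precede all even ones, so $\Pf\Gamma_S=\Delta(S)$. Lemma \ref{lem:paths}(c) gives
\[
\W(R)=\W(\T)\det M_A^B .
\]

Every point $p\subseteq[L,L']$ of height between $1$ and $n$ is counted in $R$. At height at least $2$, use the two squares below $p$. For $p=[a,a+1]$, use the two squares above it, unless $a=L$ or $a+1=L'$. In these two cases use the bottom square $L+1$, respectively $L'-1$, and the square above it. These bottom squares are not in $S$, because otherwise $S=\{L,L+1\}$.

No other point of positive height is counted. By Lemma \ref{lem:paths}(a),
\[
\F(R)\W(\T)=\prod_{a}v[a,a+2n-1],
\]
where $a=L+1,L+3,\dots,L'-2n$. There are $m$ factors. Increasing $a$ by $2$ rotates both the rows and the columns of the minor by one step. So every factor equals $v[0,2n-1]=\delta$.
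\end{proof}

Theorem \ref{thm:exact} rests on the next two propositions, which concern the generic case.

\begin{prop}\label{prop:tame}
If $S$ is tame, then $\Delta(S)=\Pol(\Q(S))$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the three types. Type 0 is a tautology. Put $R=\Q(S)$.

\medskip
\noindent\textit{Case 1. $S$ is of Type 1.}

Put $L=\min S_o$, $L'=\max S_e$, $\T=\T[L,L']$ and $\beta_j=\sq{s,s+2j}$. Take as sources the elements of $S_o$ less than $s$, in increasing order, followed by $\beta_{\ell-1},\dots,\beta_0$. Take as sinks the elements of $S_e$, in decreasing order.

A vertex-disjoint family uses no arc entering a source. Once the arcs entering the $\beta_j$ are deleted, all sources and sinks lie on the outer face. Along that face one meets the sources in the given order and then the sinks in reverse order. So every vertex-disjoint family joins the $i$th source to the $i$th sink. Since $s<\min S_e$, Lemma \ref{lem:paths}(b) and \eqref{eq:paths} give
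\[
\W(R)/\W(\T)=\det\bigl(\alpha_\beta(t)\bigr)_{\beta\text{ source},\ t\text{ sink}} .
\]
The function $\alpha_{\beta_j}$ is a linear combination of the rows $s,s+2,\dots,s+2j$ of $X$. The coefficient of the last of these rows is $(-1)^jv[s,s+2j-1]$. These signs cancel the sign that comes from reversing the order of the $\beta_j$. Thus
\[
\Delta(S)=\frac{\W(R)}{\W(\T)\prod_{j=1}^{\ell-1}v[s,s+2j-1]} .
\]
Call $[s,s+2j-1]$, $1\le j<\ell$, a \emph{pinch point}. It is the common corner of the removed squares $\beta_{j-1}$ and $\beta_j$, so it is not counted in $R$. By Lemma \ref{lem:paths}(a), it remains to show that every other point $p=[a,b]\subseteq[L,L']$ of positive height is counted. This means that $R$ contains a white square and a black square incident to $p$.

Suppose that $a$ is even. The white square $\sq{a,b+1}$ lies in $R$. The black square $\sq{a-1,b}$ lies in $R$ unless $a-1=s$, and in that case $\sq{a+1,b}$ does.

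Suppose that $a$ is odd. One of the white squares $\sq{a+1,b}$, $\sq{a-1,b}$ lies in $R$ unless $p=[L,L+1]$ and $L+1\in S_e$. This exception forces $s=L$ and $\ell=k\ge2$, so $p$ is a pinch point. As $p$ is not a pinch point, the black square $\sq{a,b+1}$ lies in $R$ if $b<L'$. If $b=L'$, then $\sq{a,b-1}$ lies in $R$. Otherwise it would be some $\beta_j$, so that $L'\le s+2\ell-1$. That would force $\ell=k$ and $S=[s,L']$, which is excluded.

\medskip
\noindent\textit{Case 2. $S$ is of Type 2.}

Write $S_e=\{t,t+2,\dots,t'\}$, $s=\min S_o$ and $s'=\max S_o$. Then $s<t<t'<s'$. Let $R_0=\T[s,t']\cup\T[t,s']$, so that $R=R_0\setminus S_o$. Put
\[
C=\{\sq{t-1,t-1+2j}:0\le j<k\}.
\]
The set $R_0\setminus C$ consists of the two pieces $\T[s,t']\setminus\T[t-1,t']$ and $\T[t,s']$, which share no edge. Each has a unique tiling, since each of the three triangles does. In particular, $R_0$ has $k$ more black squares than white squares.

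Let $K$ be the matrix with rows indexed by the white squares and columns by the black squares of $R_0$, defined as follows. The entry $K(w,\beta)$ is $\omega(w,\beta)$ if $\beta$ is the left neighbor of $w$, is $-\omega(w,\beta)$ if $\beta$ is another neighbor, and is $0$ otherwise. Let $\Psi=(\alpha_\beta(u))$, where $\beta$ runs over the black squares of $R_0$ and $u\in S_e$.

If a square $\sq{a,b}$ of the upper half-plane lies outside $R_0$ and is adjacent to a white square of $R_0$, then $a<t$ and $b>t'$. So $\alpha_{\sq{a,b}}$ vanishes on $S_e$ by \eqref{eq:alpha}. Lemma \ref{lem:local} now gives $K\Psi=0$.

For a set $E$ of $k$ black squares, let $\Psi_E$ consist of the rows of $\Psi$ in $E$, and let $K^{\widehat E}$ be $K$ without the columns in $E$. By uniqueness of the tiling, $\det K^{\widehat C}=\pm\W(R_0\setminus C)\neq0$. By \eqref{eq:alpha}, $\Psi_C$ is triangular, with diagonal entries $v[t-1,t+2j]$, $0\le j<k$. So the columns of $\Psi$ form a basis of $\ker K$. Complementary maximal minors of $K$ and $\Psi$ are therefore proportional up to sign:
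\[
\Delta(S)=\pm\det\Psi_{S_o}=\pm\det K^{\widehat{S_o}}\cdot\frac{\prod_{j=0}^{k-1}v[t-1,t+2j]}{\W(R_0\setminus C)} .
\]
Every bounded face of the dual graph of $R$ is a $4$-cycle, and the signs of $K$ around it have product $-1$. Under this condition the theorem of Kasteleyn and Percus \cite{Kast,Percus} gives $\det K^{\widehat{S_o}}=\pm\W(R)$. By Lemma \ref{lem:paths}(a), the fraction is the product of $v_p$ over the labels contained in $[s,t']$ or in $[t,s']$, each taken once.

These are exactly the points of positive height counted in $R$. Indeed, every domino of $R_0$ lies in one of the two triangles, so no other point is counted. A point of height at least $2$ in either triangle has its two lower squares in $R$. A point of height $1$ is a corner of a white bottom square of $R$, and the square above that one is in $R$ because $t<t'$. Hence $\Delta(S)=\pm\Pol(R)$, and \eqref{eq:sign} finishes the proof.
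\end{proof}

\begin{prop}\label{prop:wild}
If $S$ is not tame, then no region $R$ in the upper half-plane satisfies $\Pol(R)=\pm\Delta(S)$.
\end{prop}

\begin{proof}
We construct a matrix $X$ depending on a parameter $\varepsilon$ with two properties:
\begin{enumerate}
\item[(i)] every $v_p$ has order $0$ at $\varepsilon=0$, with at most one exception, whose order is $\pm1$;
\item[(ii)] $\Delta(S)$ has a pole of order at least $2$.
\end{enumerate}
By (i) and Lemma \ref{lem:poly}, a tiling polynomial has at most a simple pole. So this proves the proposition.

Let $g$ and $g'$ be inner gaps of $S_o$ and $S_e$. After a reflection, $g<g'$. Put $d=1$ if $g'=g+1$, and $d=3$ otherwise. Define the blocks
\[
I=\{g,g+2,\dots,g'-d\},\qquad J=I+d=\{g+d,\dots,g'\}.
\]
Then $S_o$ has elements on both sides of $I$, and $S_e$ has elements on both sides of $J$. This uses only that $g$ and $g'$ are gaps, except for two of the four assertions when $d=3$. Those follow from $\max S_o\ge g'-1$ and $\min S_e\le g+1$.

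Let $\xi_-$ and $\xi_+$ be column vectors supported on the rows less than $\min I$ and greater than $\max I$, respectively. Let $\eta_-$ and $\eta_+$ be row vectors supported in the same way with respect to $J$. Let $Y$ be a matrix indexed by the rows other than $g$ and the columns other than $g'$. Writing row $g$ and column $g'$ first, set
\[
\widetilde X=\begin{pmatrix}\varepsilon&\eta_-+\eta_+\\[2pt]
\xi_-+\xi_+&Y+\dfrac2\varepsilon(\xi_-\eta_++\xi_+\eta_-)\end{pmatrix},
\qquad X=U\widetilde XV .
\]
Here $U$ and $V$ agree with the identity matrix outside the blocks $I\times I$ and $J\times J$, respectively. The entries of $Y$, of these two blocks, and of $\xi_\pm,\eta_\pm$ on their supports are independent indeterminates.

Consider the minor of $X$ on row and column sets $(A,B)$. By the Cauchy--Binet formula, it is a combination of the minors of $\widetilde X$ on the pairs $(\widetilde A,\widetilde B)$ with
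\[
|\widetilde A|=|\widetilde B|=|A|,\qquad \widetilde A\setminus I=A\setminus I,\qquad \widetilde B\setminus J=B\setminus J .
\]
The coefficients are linearly independent polynomials in the entries of $U$ and $V$. So its order at $\varepsilon=0$ is the least order of these minors of $\widetilde X$.

For $(A,B)=(S_o,S_e)$, take $(\widetilde A,\widetilde B)=(A,B)$, which avoids $g$ and $g'$. All four vectors $\xi_\pm,\eta_\pm$ have nonzero restrictions, so the polar part has rank $2$. Since $Y$ is generic, the order is $-2$. This proves (ii).

To prove (i), let $A$ and $B=A\pm1$ be the blocks of rows and columns of some $v_p$. A block that does not contain $I$ has elements on at most one side of $I$, and likewise for $J$. There are three situations.

\emph{First, suppose that $A\supseteq I$ and $B\supseteq J$.} Then $(\widetilde A,\widetilde B)=(A,B)$. Taking the Schur complement of the entry $\varepsilon$, the minor is
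\[
\pm\varepsilon\det\Bigl(Y-\frac1\varepsilon(\xi_--\xi_+)(\eta_--\eta_+)\Bigr),
\]
restricted to $(A\setminus\{g\})\times(B\setminus\{g'\})$. Its order is $0$ unless $(A,B)=(I,J)$, when it is $1$. This exception can occur only for $d=1$.

\emph{Second, suppose that $A\supseteq I$ and $B\not\supseteq J$.} As $|B|\ge|J|$, exactly one of $\eta_\pm$ is nonzero on $B$. Every $\widetilde A$ contains $g$, and subtracting multiples of row $g$ from the other rows removes all poles. So the order is at least $0$. Now choose $\widetilde B$ avoiding $g'$. After the row operations, the matrix has one nonzero row taken from $\eta_\pm$ and its other rows taken from $Y$. Its determinant has order $0$. The case $A\not\supseteq I$, $B\supseteq J$ is the same with rows and columns exchanged.

\emph{Third, suppose that $A\not\supseteq I$ and $B\not\supseteq J$.} The polar part has rank at most $1$, so the order is at least $-1$. Choosing $\widetilde A$ and $\widetilde B$ to avoid $g$ and $g'$ shows that the order is at most $0$. It is $0$ unless the polar part is nonzero.

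If $\xi_-\eta_+$ were nonzero on $A\times B$, then $\min A<\min I$ and $\max A\ge\max B-1>\max I$. This contradicts $A\not\supseteq I$. If $\xi_+\eta_-$ is nonzero on $A\times B$, then
\[
\min A\ge\min I+2,\quad \max A\ge\max I+2,\quad \min B\le\min J-2,\quad \max B\le\max J-2 .
\]
Since $B=A\pm1$ and $J=I+d$, this forces $d=3$, $A=I+2$ and $B=J-2$.

So for each value of $d$ there is at most one exceptional $v_p$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Under the periodic specialization, each $v_p$ of height at most $n$ becomes a nonzero minor of $M$. If $S$ is a tame lift of $D$ with $h(S)\le H$, the identity of Proposition \ref{prop:tame} therefore specializes to $D=\Pol(\Q(S))$.

Conversely, suppose that $D=\Pol(R)$ with $R$ in the strip $0\le y\le H$. Let $f$ be the tiling polynomial of $R$ in the generic case. By Lemma \ref{lem:poly}, $f$ is a polynomial, homogeneous of some degree $\mu(u)\ge0$ in the row or column $u$. It specializes to $D$, which has degree $1$ in the rows $A$ and the columns $B$, and degree $0$ in all others. Hence the sum of $\mu$ over a residue class modulo $2n$ is $1$ for the classes corresponding to $A$ and $B$, and $0$ for the rest.

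So $\mu$ is the indicator function of a lift $S$ of $D$ or of $-D$. The polynomial $f$ involves only the entries $X(s,t)$ with $s,t\in S$, and these specialize to distinct entries of $M$. It follows that $f=\pm\Delta(S)$ in the generic case.

By \eqref{eq:sign} the sign is $+$, so $S$ is a lift of $D$. By Proposition \ref{prop:wild}, $S$ is tame. Finally, the $v_p$ of height at most $H$ involve only entries with $|s-t|<2H$, whereas $\Delta(S)$ involves every entry indexed by $S$. Thus $h(S)\le H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Suppose that the rows form an arc; the other case is symmetric. Lift them to a block $S_o$. Any choice of $S_e$ then gives a tame set. There are $2n-k+1$ consecutive even integers at distance less than $2n$ from every element of $S_o$. Lift the columns into a window consisting of $n$ consecutive ones among them. This gives a lift of height at most $n$, up to cyclic rotations of the rows and columns.

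If $k$ is odd, rotations do not change the sign. If $k$ is even, slide the window from its first position to its last. Exactly $n-k+1$ distinct residues move from one end to the other, and at least one of them belongs to a column of the minor. That step reverses the sign, so the correct sign is attained. Now apply Theorem \ref{thm:exact}.

(b) Let $S$ be a lift of this minor or of its negative, with $h(S)\le n$. Its elements are congruent to $3,4,7,8$ modulo $2n$, so their parities alternate around the circle $\mathbb Z/2n\mathbb Z$. Also, neither $S_o$ nor $S_e$ is a block.

Write $S=\{u_1<u_2<u_3<u_4\}$, and suppose that two consecutive elements $u_i,u_{i+1}$ have the same parity. The other two lie outside $[u_i,u_{i+1}]$, at distance less than $2n$ from both ends. So neither is congruent to a number in this interval, which contradicts the alternation of the residues. Hence the parities of $u_1,\dots,u_4$ alternate. Then $u_3-2$ and $u_2+2$ are inner gaps of opposite parities. So $S$ is not tame, and Theorem \ref{thm:exact} applies.
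\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Call a pair $(s,t)=(2i+1,2j)$ \emph{short} if $1\le j+c-i\le n-1$, that is, if
\[
1-2c\le t-s\le 2n-2c-3 .
\]
All pairs in a standard lift are short. Conversely, a balanced set all of whose pairs are short is determined by its residues modulo $2n$, up to a translation by a multiple of $2n$. Comparing with the definition, $v[a,b]$ is small exactly when the pair formed by $a$ and $b$ is short. In that case all pairs in $[a,b]$ are short.

It follows that, for a standard lift $S$, all labels contained in $[\min S_o,\max S_e]$ or in $[\min S_e,\max S_o]$ are small. If $S$ is tame, then $\Q(S)$ is a small region. Proposition \ref{prop:tame} gives sufficiency in both statements.

Now let $R$ be small, with $\Pol(R)=\det M_A^B$. The polynomial $f$ in the proof of Theorem \ref{thm:exact} involves only entries indexed by short pairs. So the tame lift found there is standard. This proves the first statement.

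If $M$ is symmetric, give $m_{i,j}=m_{j,i}$ degree $1$ in each of the indices $i$ and $j$. Since $A$ and $B$ are disjoint, the same degree count shows that $\mu$ is the indicator function of a set $S$ which lifts each index of $A\cup B$ exactly once, either as a row or as a column. The minor involves every $m_{a,b}$ with $a\in A$ and $b\in B$. So the rows and columns are $(A,B)$ or $(B,A)$. The entries of $X$ indexed by $S$ still specialize to distinct indeterminates, and hence $f=\pm\Delta(S)$. As before, $S$ is tame and all its pairs are short. It is therefore the standard lift of the minor or of its transpose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Let $\Gamma^+=\Gamma$. Let $\Gamma^-$ be the skew-symmetric matrix whose only nonzero entries above the diagonal are $\Gamma^-_{t,s}=X(s,t)$, for $t$ even, $s$ odd and $t<s$. Lemma \ref{lem:paths} and its translate by $1$ give
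\[
\Pf\Gamma^\pm_E=\F(\T_\pm)\W(\T_\pm\setminus E)
\]
for all $E\subseteq S$ of even size.

The matrix $\Omega=\Gamma^+-\Gamma^-$ has $\Omega_{s,t}=X(s,t)$ for all odd $s$ and even $t$, and vanishes on pairs of equal parity. Let $O=\{i:u_i\text{ is odd}\}$, and write $\Sigma I$ for the sum of the elements of a set $I$. Moving the odd elements to the front gives
\[
\Pf\Omega_S=(-1)^{\Sigma O-\binom{k+1}2}\Delta(S).
\]
We use the expansion
\[
\Pf(N+N')=\sum_I(-1)^{\Sigma I-|I|/2}\Pf N_I\,\Pf N'_{I^c},
\]
in which $I$ runs over the subsets of $[1,2k]$ of even size \cite[Lemma 4.2]{Stem}. With $S_I=\{u_i:i\in I\}$, it yields
\begin{equation}\label{eq:expand}
\Pf\Omega_S=\F(\T_+)\F(\T_-)\sum_{I}\ \sum_{\tau_+,\tau_-}(-1)^{k+\Sigma I}\wt(\tau_+)\wt(\tau_-),
\end{equation}
where $\tau_+$ tiles $\T_+\setminus S_I$ and $\tau_-$ tiles $\T_-\setminus S_{I^c}$.

The union $\tau_+\cup\tau_-$ consists of doubled edges, cycles and disjoint paths. The endpoints of the paths are the squares of $S$ and the squares of $\T_-\setminus\T_+$. The latter form the white left rim and the black right rim of $\T_-$. All endpoints lie on the boundary, in the cyclic order left rim, $u_1,\dots,u_{2k}$, right rim.

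Suppose that some path joins $u_i$ to $u_j$ with $i<j$, and take the one with the least $i$. By planarity $u_{i+1},\dots,u_{j-1}$ are joined among themselves, so $j-i$ is odd. Exchange the edges of $\tau_+$ and $\tau_-$ along this path, which lies in $\T_+$. This keeps the union and the weight, and replaces $I$ by the symmetric difference $I\mathbin{\triangle}\{i,j\}$. It is a sign-reversing involution, so all such terms cancel in \eqref{eq:expand}.

In a remaining term, every square of $S$ is joined to a rim. Orient the edges of $\tau_+$ from black to white, and those of $\tau_-$ from white to black. The paths are then directed. Squares of the left rim are initial points, and squares of the right rim are terminal points.

The terminal points in $S$ are the odd elements of $S_I$ and the even elements of $S_{I^c}$. Each of these two sets has equally many odd and even elements, so there are $k$ terminal points in $S$. They are joined to the left rim, and the other $k$ squares of $S$ are joined to the right rim. By planarity the terminal points are $u_1,\dots,u_k$. Thus $S_I=S_+$, and the remaining terms are exactly the admissible pairs. For them $I=O\mathbin{\triangle}[k+1,2k]$, so
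\[
k+\Sigma I\equiv\Sigma O-\binom{k+1}{2}\pmod2 .
\]
This proves the formula.

Finally, $\F(\T_+)\wt(\tau_+)=\wt(\tau_+)/\W(\T_+)$ is the weight of a family of paths as in \eqref{eq:paths}. Along such a path, the first coordinates of the black squares $\sq{a,b}$ and the second coordinates of the white squares never decrease. So a path from $s$ to $t$ stays in $\T[s,t]$, and its weight involves only labels contained in $[\min S_o,\max S_e]$. The same argument applies to $\tau_-$ and $[\min S_e,\max S_o]$. These labels have height at most $h(S)$. For a standard lift they are small, by the proof of Theorem \ref{thm:small}.
\end{proof}

\section{Open questions}

Theorem \ref{thm:exact} concerns regions in the strip $0\le y\le n$. The definition in \cite{Lai} also assigns the value $1$ to the lattice points outside the strip. We do not know whether regions that leave the strip can give exact identities for further minors.

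For a minor without a tame lift of height at most $n$, it would also be interesting to find the least $m$ for which its product with $(\pm\det M)^m$ is a tiling polynomial. Theorem \ref{thm:all} shows that such an $m$ exists.

\end{document}
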